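\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\gp[1]{\langle #1\rangle}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\CD{{\mathcal D}}
\newcommand\CN{{\mathcal N}}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Commutator length and quadratic equations in self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

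\begin{document}

\begin{abstract}
We prove that in a regular branch automaton group the commutator length and the stable commutator length differ by a bounded amount. The same holds for weakly regular branch automaton groups in which the quotient by the branching subgroup is virtually nilpotent. All these groups have finite commutator width if they are amenable, torsion or contracting. We also characterize the regular branch automaton groups in which every word has finite width, construct one of infinite commutator width, and decide quadratic equations in those generated by bounded automata and in the contracting torsion ones.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about equations in a group $G$ is to find, for $g\in G'=[G,G]$, the least $n$ such that
$$
 [x_1,y_1]\cdots[x_n,y_n]=g
$$
has a solution. This number is the \emph{commutator length} $\cl(g)$, and its supremum over $G'$ is the \emph{commutator width} of $G$. More generally, a word $w$ has \emph{finite width} in $G$ if every element of the verbal subgroup $w(G)$ is a product of boundedly many values of $w^{\pm1}$.

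The \emph{stable commutator length} $\scl(g)=\lim_k\cl(g^k)/k$ is much better understood. By Bavard's theorem \cite{Bavard}, it vanishes identically if and only if every homogeneous quasimorphism on $G$ is a homomorphism. This is the case for all amenable groups and all torsion groups, see \cite{Calegari}. In general, however, the vanishing of $\scl$ gives no bound on $\cl$, even for finitely generated simple groups \cite{Muranov}.

All words have finite width in finitely generated virtually nilpotent groups \cite{Segal}, while the commutator width of a non-elementary hyperbolic group is infinite \cite{EF}. Self-similar groups are far from both classes. Lysenok, Miasnikov and Ushakov \cite{LMU} proved that the first Grigorchuk group has finite commutator width and that quadratic equations in it are decidable, and they suggested extending the second result to other self-similar groups. With computer assistance, Bartholdi, Groth and Lysenok \cite{BGL} showed that the width equals~$2$; they also proved that it is finite for every finitely generated subgroup. Groth \cite{Groth} treated some further examples, including the Gupta--Sidki group. These results rely on the particular features of each group.

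In this paper we determine the commutator length, up to an additive constant, in a large class of self-similar groups. Recall that a self-replicating group $G$ is \emph{regular branch} if it has a normal subgroup $K$ of finite index which contains $K\times\dots\times K$ in the geometric sense. We call $G$ \emph{nil-branch} if this holds with $G/K$ virtually nilpotent instead of finite. Precise definitions are given in Section~\ref{se:groups}.

\begin{theorem}\label{th:main}
For every nil-branch automaton group $G$ there is a constant $C$ such that
$$
 \scl(g)\le \cl(g)\le \scl(g)+C\qquad\text{for all } g\in G'.
$$
\end{theorem}

\begin{corollary*}
A nil-branch automaton group has finite commutator width if and only if all its homogeneous quasimorphisms are homomorphisms. This holds whenever the group is amenable, torsion or contracting.
\end{corollary*}

The corollary applies to the Grigorchuk group and to all Gupta--Sidki $p$-groups, which are regular branch \cite{BGS}. It also applies to the Basilica group, for which one can take $K=G'$ with $G/K\simeq\Z^2$ \cite{GZ}, and, by the description in \cite{BN}, to the iterated monodromy group of every post-critically finite quadratic polynomial.

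The term $\scl(g)$ cannot be dropped. We know of no earlier example of a finitely generated branch group of infinite commutator width.

\begin{theorem}\label{th:example}
There is a perfect just infinite regular branch automaton group of infinite commutator width.
\end{theorem}

In the regular branch case, quasimorphisms are the only obstruction for all other words as well.

\begin{theorem}\label{th:verbal}
Let $G$ be an automaton group which is regular branch over $K$. The following are equivalent:
\begin{enumerate}
\item every word has finite width in $G$;
\item the stable commutator length of $K$ vanishes identically;
\item $K$ has finite commutator width.
\end{enumerate}
They hold whenever $G$ is amenable, torsion or contracting.
\end{theorem}

We use this to obtain an extension of the kind suggested in \cite{LMU}.

\begin{theorem}\label{th:quadratic}
Let $G$ be a regular branch automaton group. Suppose that $G$ is generated by a bounded automaton, or that $G$ is contracting and torsion. Then solvability of quadratic equations in $G$ is decidable.
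\end{theorem}

The special case of the conjugacy problem was solved for certain branch groups in \cite{GW}, and for the group of all bounded automata in \cite{BBSZ}. It is undecidable in some automaton groups \cite{SV} and in some branch groups \cite{BiSch}.

The proofs in \cite{LMU,BGL} split an equation one level at a time and keep track of constraints modulo $K$. We instead go to a deep level $n$ at once. A theorem of Nikolov and Segal \cite{NS} lets us satisfy the constraints on all higher levels with a number of commutators independent of $n$. What remains can be spread over the $d^n$ vertices of the level, where $d$ is the degree of the tree, and there $d^n$ commutators cost as much as one. The outcome is that $\cl(g)$ is, up to a constant, $d^{-n}$ times the commutator length of the product of all sections of $g$ on level $n$. In an automaton group this product consists of a few elements repeated many times, and this is how the stable length enters. When $G/K$ is infinite we also need a fact about free groups, Proposition~\ref{pr:mixed}.

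The theorem of Nikolov and Segal depends on the classification of finite simple groups. Our constants and algorithms depend on $G$, and we do not make them explicit.

\section{Self-similar groups}\label{se:groups}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Let $X$ be an alphabet of $d\ge2$ letters and $X^*$ the tree of finite words. Automorphisms of $X^*$ act on the right. The \emph{section} $g|_v$ is defined by $(vu)^g=v^gu^{g|_v}$, so that
\begin{equation}\label{eq:sections}
 (gh)|_v=g|_v\,h|_{v^g},\qquad g|_{vu}=(g|_v)|_u .
\end{equation}
A group $G$ of automorphisms is \emph{self-similar} if it contains the sections of its elements. It is then a subgroup of $G\wr\Sym(X^n)$ for every $n$.

A self-similar group $G$ is an \emph{automaton group} if it has a finite generating set $S$ closed under taking sections. In this case every element has finitely many sections and the word problem is decidable. The automaton $S$ is \emph{bounded} if for each $s\in S$ the number of $v\in X^n$ with $s|_v\ne1$ is bounded independently of $n$. The group is \emph{contracting} if there is a finite set $\CN=\CN^{-1}$ such that, for each $g\in G$, all sections of $g$ on sufficiently deep levels lie in $\CN$. Groups generated by bounded automata are contracting \cite[\S3.9]{Nek}.

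A self-similar group $G$ is \emph{self-replicating} if it is transitive on $X$ and the maps $\St_G(x)\to G$, $g\mapsto g|_x$, are onto. It is then transitive on each level, and $\St_G(v)\to G$ is onto for every vertex $v$.

Let $v*k$ be the automorphism which acts as $k$ on the subtree at $v$ and trivially elsewhere. For a normal subgroup $K$ of $G$, let $K_n\simeq K^{X^n}$ be the group generated by all $v*k$ with $v\in X^n$ and $k\in K$.

\begin{definition}
A normal subgroup $K$ of a self-replicating group $G$ is \emph{branching} if $K_1\le K$. We say that $G$ is \emph{regular branch} over a branching subgroup $K$ if $G/K$ is finite, and \emph{nil-branch} over $K$ if $G/K$ is virtually nilpotent.
\end{definition}

If $K$ is branching, then all $K_n$ lie in $K$ and are normal in $G$, and $G/K_n$ embeds in $(G/K)\wr\Sym(X^n)$. We have
\begin{equation}\label{eq:conj}
 (v*k)^g=v^g*k^{g|_v}.
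\end{equation}
The following argument is classical, see \cite{BGS}. It was applied to questions of width by Fink \cite{Fink}.

\begin{lemma}\label{le:double}
Let $K$ be branching and let $c\in G$ move a vertex of level $n$. Then for all $v\in X^n$ and $x,y\in K$, the element $v*[x,y]$ is a product of four conjugates of $c^{\pm1}$. In particular, every nontrivial normal subgroup of $G$ contains $K_n'$ for some $n$.
\end{lemma}

\begin{proof}
After conjugating $c$ we may assume $v^c\ne v$. Then $v*[x,y]=[[v*x^{-1},c],v*y]$.
\end{proof}

\section{Products of commutators}\label{se:commutators}

\subsection{Rearranging factors}
For elements of a group $H$ we write $x\approx_N y$ if $x^{-1}y$ is a product of at most $N$ commutators in $H$. The set of commutators is closed under conjugation and inversion. Hence this relation is symmetric, and the indices add when two such relations are chained or multiplied.

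\begin{lemma}\label{le:rearrange}
\begin{enumerate}
\item If $y$ is obtained from $x=h_1\cdots h_N$ by permuting the factors and replacing them by conjugates, then $x\approx_Ny$.
\item A word in $N$ variables, each occurring once with exponent $1$ and once with exponent $-1$, is a product of at most $N/2$ commutators.
\item If $H$ is finitely generated, there is $C_0$ such that $\cl(h)\le C_0|h|$ for $h\in H'$, where $|h|$ is the word length.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restore the original order using $ab=ba^b$, and note that $h^z=h[h,z]$. Statement (ii) is the reduction of an orientable quadratic word to standard form \cite{CE}.

For (iii), the exponent vectors of words representing elements of $H'$ form a lattice, which has a basis consisting of exponent vectors of relators. Multiplying such a word of length $l$ by $O(l)$ of these relators and their inverses, we make all exponent sums zero. Now apply~(i).
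\end{proof}

\subsection{Virtually nilpotent groups}
We use the theorem of Nikolov and Segal \cite{NS} in the following form: \emph{there is a function $f_0$ such that every finite $r$-generator group has commutator width at most $f_0(r)$.}

\begin{lemma}\label{le:layers}
Let $H=\gp{h_1,\dots,h_r}$, and suppose that the normal closure $M$ of $b_1,\dots,b_k\in H$ is nilpotent of class at most $c$, where $c\ge1$. Then every element of $[M,H]$ is a product of $(r+k)c$ commutators $[a,h]$ with $a\in M$, $h\in H$.
\end{lemma}

\begin{proof}
For any $H$-module $A$ we have $[A,H]=\sum_lA(h_l-1)$. So $r$ commutators suffice modulo $M'$. Now let $A=\gamma_i(M)/\gamma_{i+1}(M)$ with $i\ge2$. It is generated by the classes of $[a,b_j^h]$ with $a\in\gamma_{i-1}(M)$ and $h\in H$. Hence $A/[A,H]$ is the sum of the images of the $k$ homomorphisms $a\mapsto[a,b_j]$, and $k+r$ commutators suffice for $A$.
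\end{proof}

\begin{lemma}\label{le:uniform}
If an $r$-generator group $H$ has a nilpotent subgroup of finite index and class at most $c$, where $c\ge1$, then its commutator width is at most $f_0(r)+2rc$.
\end{lemma}

\begin{proof}
Let $N$ be such a subgroup. We may assume it is normal; put $\Phi=H/N$. The module $N/N'$ is a quotient of the relation module of $\Phi$ on $r$ generators, which embeds in $(\Z\Phi)^r$. Since $\mathbb Q\Phi$ is semisimple, $(N/N')\otimes\mathbb Q$ is generated as a module by $r$ elements $b_1,\dots,b_r\in N$. Their normal closure $M$ has finite index in $N$, because its image in $N/N'$ has finite index and $N$ is finitely generated nilpotent.

By Lemma~\ref{le:layers} it remains to show that $\bar H=H/[M,H]$ has width at most $f_0(r)$. This group has a torsion-free central subgroup $Z$ of finite index. By Schur's theorem $\bar H'$ is finite, so it embeds in the finite group $\bar H/Z$. The claim follows from the theorem of Nikolov and Segal.
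\end{proof}

\subsection{Reducing constraints}
Put $W_N=[x_1,y_1]\cdots[x_N,y_N]$. The next lemma is proved for polycyclic groups in \cite[\S6.1]{LMU}. For finite groups it is a version of the stabilization lemma in \cite[\S6]{DT}.

\begin{lemma}\label{le:handles}
Let $Q$ be a finitely generated virtually nilpotent group. There is $h_0=h_0(Q)$ with the following property. For every $N$ and every homomorphism $\gamma$ from the free group on $x_1,y_1,\dots,x_N,y_N$ to $Q$, there is an automorphism $\alpha$ of the free group such that $\alpha(W_N)=W_N$ and $\gamma\alpha(x_i)=\gamma\alpha(y_i)=1$ for $i\le N-h_0$.
\end{lemma}

\begin{proof}
Going down a subnormal series, we reduce to the cases where $Q$ is infinite cyclic or finite. View the free group as $\pi_1(\Sigma)$, where $\Sigma$ has genus $N$ and one boundary circle, represented by $W_N$. Homeomorphisms fixing the boundary realize all of $\Sp(2N,\Z)$ on homology \cite[Theorem~6.4]{FM}. This group is transitive on primitive vectors, so $h_0(\Z)=1$.

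Let $Q$ be finite and $N\ge|Q|$. Realize $\Sigma$ as a ribbon graph with two vertices joined by edges $e_1,\dots,e_{2N+1}$, in the same cyclic order at both vertices. Any three edges span a torus with one hole. Three of the loops $e_ie_1^{-1}$ have the same image in $Q$, and $\gamma$ is trivial on the corresponding torus. By the classification of surfaces, a homeomorphism fixing the boundary takes the first standard handle to this torus. Repeat with the remaining $N-1$ handles.
\end{proof}

\section{Commutators relative to a normal subgroup}\label{se:mixed}

Let $R$ be a normal subgroup of a group $F$. A \emph{mixed commutator} is an element $[a,x]$ with $a\in R$ and $x\in F$; see \cite{KKMM} for the corresponding length function. This section is devoted to the following fact.

\begin{proposition}\label{pr:mixed}
Let $F$ be a free group of finite rank and $F/R$ virtually nilpotent. There is $C_1$ such that every $e\in[R,F]$ with $\cl(e)\le N$ is a product of $N$ commutators of elements of $R$ and $C_1$ mixed commutators.
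\end{proposition}

Choose a normal subgroup $N_1\ge R$ of finite index $q$ in $F$ such that $N_1/R$ is nilpotent, and put $N_i=\gamma_i(N_1)$. Let $T$ be a transversal of $N_1$ in $F$. We need the dilations of Epstein and Shub \cite{ES}.

\begin{lemma}\label{le:dilation}
For every integer $k\equiv1\pmod q$ there is an endomorphism $\delta_k$ of $F$ which induces the identity on $F/N_1$ and multiplication by $k^i$ on each $N_i/N_{i+1}$.
\end{lemma}

\begin{proof}
Put $E=F/N_2$, $A=N_1/N_2$ and $\Phi=F/N_1$. In the exact sequence
$$
 H^1(E,A)\to\Hom_\Phi(A,A)\to H^2(\Phi,A)
$$
the last group is annihilated by $q$. So there is a crossed homomorphism $\theta:E\to A$ with $\theta(a)=a^q$ for $a\in A$. Any lift to $F$ of the endomorphism $x\mapsto x\,\theta(x)^{(k-1)/q}$ of $E$ has the required properties.
\end{proof}

Consider the sets
$$
 \CC_i=\{[a,x]\mid a\in N_i,\ x\in F\},\qquad
 \CD_i=\{[a,y]\mid a\in N_i,\ y\in N_1\}\cup\CC_{i+1}.
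$$
They form a chain $\CC_1\supseteq\CD_1\supseteq\CC_2\supseteq\cdots$. Each is closed under conjugation, inversion and all $\delta_k$. Call a member $\CC$ of the chain \emph{tame} if, for every $h$, the elements $e\in\gp\CC$ with $\cl(e)\le h$ have bounded length with respect to $\CC$.

\begin{lemma}\label{le:tame}
All members of the chain are tame.
\end{lemma}

\begin{proof}
When treating a member $\CC$, we write $x\sim y$ if the $\CC$-length of $x^{-1}y$ is bounded by a constant. This constant may depend on $\CC$ and $h$, but not on the variable elements and integers in the formula. We use throughout the identities
$$
 [ab,x]=[a,x]^b[b,x],\qquad [a,xy]=[a,y][a,x]^y .
$$

For $\CC=\CC_1$ we have $[at,bt']\sim[t,t']$ for $a,b\in N_1$ and $t,t'\in T$. So a product of $h$ commutators is equivalent to a member of a finite set, and $\CC_1$ is tame.

Now let $\CC$ be a later member, and assume that its predecessor $\CC^-$ is tame. We construct a finitely generated abelian group $\Lambda$, a map $\beta:\Lambda\to F$ and an integer $j\ge1$ such that:
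\begin{itemize}
\item[(a)] $\beta(\lambda+\mu)\sim\beta(\lambda)\beta(\mu)$;
\item[(b)] every element of $\CC^-$ is equivalent to some $\beta(\lambda)$;
\item[(c)] $\delta_k\beta(\lambda)\sim\beta(k^j\lambda)$.
\end{itemize}

{\em Case\/} 1: $\CC^-=\CC_i$ and $\CC=\CD_i$. Elements of $N_i$ commute up to $\sim$. For $a,b\in N_i$, $y\in N_1$ and $t\in T$ we have $[a,yt]\sim[a,t]$ and $[ab,t]\sim[a,t][b,t]$. Also $[a,t]\sim1$ if $a\in N_{i+1}$. Take $\Lambda=(N_i/N_{i+1})^T$ and
$$
 \beta(\lambda)=\prod_{t\in T}[a_t,t],
$$
where $a_t\in N_i$ represents the $t$-th coordinate of $\lambda$. Then (a)--(c) hold with $j=i$.

{\em Case\/} 2: $\CC^-=\CD_i$ and $\CC=\CC_{i+1}$. Now elements of $N_{i+1}$ are central up to $\sim$. So for $a\in N_i$ and $y\in N_1$ the commutator $[a,y]$ is multiplicative in each argument up to $\sim$, and it is equivalent to $1$ if either argument lies in $N_{i+1}$. The group $N_1/N_{i+1}$ has finite commutator width, so $[a,y]\sim1$ for all $y\in N_2$ as well. We claim that
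\begin{equation}\label{eq:balanced}
 [a^m,y]\sim[a,y^m]\qquad\text{uniformly in } m\in\Z .
\end{equation}
The linear map $x_1\mapsto x_1+mx_2$, $y_2\mapsto y_2-my_1$, fixing $y_1$ and $x_2$, is symplectic. Hence it is induced by an automorphism $\alpha$ with $\alpha(W_2)=W_2$. Substituting $(x_1,y_1,x_2,y_2)=(1,y,a,1)$ in this equality gives
$$
 [a^mz_1,\,yz_2]\,[az_3,\,y^{-m}z_4]=1\qquad\text{with } z_1,\dots,z_4\in\gp{a,y}'\le N_{i+1}.
$$
This proves \eqref{eq:balanced}. Let $u_1,\dots,u_p$ be a basis of $N_1$. Take $\Lambda=(N_i/N_{i+1})^p$ and
$$
 \beta(\lambda)=\prod_{l=1}^p[a_l,u_l],
$$
where $a_l$ represents the $l$-th coordinate of $\lambda$. Property (a) is clear. Properties (b) and (c), with $j=i+1$, follow from \eqref{eq:balanced}.

We finish the two cases together. By (a), $\beta$ induces a homomorphism $\Lambda\to F/\gp\CC$; let $\Lambda_0$ be its kernel. Let $e\in\gp\CC$ and $\cl(e)\le h$. By tameness of $\CC^-$, (a) and (b), we have $e\sim\beta(\lambda)$ with $\lambda\in\Lambda_0$. Since $\Lambda_0$ is finitely generated, it is enough to bound the $\CC$-length of $\beta(m\lambda_0)$ for a fixed $\lambda_0\in\Lambda_0$ and all $m\in\Z$.

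The element $\beta(\lambda_0)$ has finite $\CC$-length, and $\delta_k$ does not increase this length. By (c), we have a bound when $m$ is a value of the polynomial $(1+qz)^j$ at an integer $z$. The $(j-1)$-st finite difference of this polynomial is a nonconstant linear function, and its value at $0$ is $1$. So every integer is a signed sum of boundedly many values of $(1+qz)^j$, and (a) gives a bound for all $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mixed}]
By Lemma~\ref{le:handles}, $e$ is a product of $N$ commutators of elements of $R$ and an element $e_1\in[R,F]$ with $\cl(e_1)\le h_0(F/R)$. Choose $i$ with $N_i\le R$. The image of $R$ in $F/[N_i,F]$ is finitely generated and nilpotent. By Lemma~\ref{le:layers}, $e_1$ is a product of boundedly many mixed commutators and an element $e_2\in[N_i,F]$. Then $\cl(e_2)$ is bounded. By Lemma~\ref{le:tame}, $e_2$ is a product of boundedly many elements of $\CC_i$, and these are mixed commutators.
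\end{proof}

\section{Splitting commutator equations}\label{se:main}

In this section $G$ is an automaton group which is nil-branch over $K$.

\subsection{Moving sections along a level}
The next lemma allows us to process many commutators in parallel. It plays the role of the displacement arguments in \cite{BIP}.

\begin{lemma}\label{le:transport}
Let $K_n\le H\le G$ and $H=\gp{h_1,\dots,h_r}$. Let $V$ be a set of representatives of the $H$-orbits on $X^n$, and let $O_v$ be the orbit of $v$. There is a map $\tau:K_n\to K_n$ such that:
\begin{enumerate}
\item $\tau(e)=\prod_{v\in V}v*\tau_v(e)$ with $\tau_v(e)=\prod_{u\in O_v}(e|_u)^{c_u}$, where the elements $c_u\in G$ and the order of the factors do not depend on $e$;
\item $e=[a_1,h_1]\cdots[a_r,h_r]\,\tau(e)$ for some $a_i\in K_n$.
\end{enumerate}
Consequently, if each $k_v$ is a product of at most $l|O_v|$ commutators in $K$, then $\prod_{v\in V}v*k_v$ is a product of at most $l+r$ commutators in $H$.
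\end{lemma}

\begin{proof}
Regard $a_i|_u$ as an unknown attached to the edge from $u$ to $u^{h_i}$ in the Schreier graph of $H$ on $X^n$. By \eqref{eq:conj}, it enters the product $\prod_i[a_i,h_i]$ twice: inverted in the coordinate $u$, and conjugated by $h_i|_u$ in the coordinate $u^{h_i}$.

Choose a spanning forest rooted at $V$, and set the unknowns outside it equal to $1$. For $u\notin V$, let $z_u$ be the factor in the coordinate $u$ which comes from the edge joining $u$ to its parent. The same edge contributes a fixed conjugate of $z_u^{-1}$ to the coordinate of the parent.

The coordinate $u\notin V$ of (ii) reads $Az_uB=e|_u$, where $A$ and $B$ are products of the contributions of the children of $u$. We solve these equations starting from the leaves. Then $z_u=A^{-1}e|_uB^{-1}$ is a product, in a fixed order, of fixed conjugates of the sections of $e$ at $u$ and at its descendants in the forest, each taken once. The coordinate $v\in V$ of (ii) now determines $\tau_v(e)$, which has the form (i).

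For the last statement, (i) allows us to choose $e$ so that $\tau_v(e)=k_v$ and each $e|_u$ is a product of $l$ commutators in $K$. Then $e$ is a product of $l$ commutators in $K_n$, and we apply~(ii).
\end{proof}

\subsection{The product of sections}
Let $S$ be a generating set of $G$ closed under sections, $r=|S|$, and let $\pi:F\to G$ be the natural map from the free group on $S$. The group $F$ acts on $X^*$ through $\pi$, and the rules \eqref{eq:sections} define sections $w|_v\in F$ of every $w\in F$. They are not longer than $w$, so there are finitely many of them. For $w$ in $F$ or in $G$, put
$$
 P_n(w)=\prod_{v\in X^n}w|_v,
$$
with the factors in lexicographic order.

\begin{lemma}\label{le:P}
The following hold both in $F$ and in $G$:
\begin{enumerate}
\item $P_n(w_1\cdots w_k)\approx_{kd^n}P_n(w_1)\cdots P_n(w_k)$;
\item $P_{m+n}(w)\approx_{d^{m+n}}P_n(P_m(w))$;
\item if $w$ lies in the commutator subgroup, then so does $P_n(w)$, and $\cl(P_n(w))\le d^n\cl(w)$.
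\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of (i) are products of the same $kd^n$ factors, and (ii) is a special case of (i). If $w=\prod_{i=1}^N[x_i,y_i]$, then $P_n(w)$ is a word in the $2Nd^n$ symbols $x_i|_v$, $y_i|_v$, each occurring once with each sign. So (iii) follows from Lemma~\ref{le:rearrange}(ii).
\end{proof}

Our aim is to reverse the inequality in (iii). Put
$$
 R=\pi^{-1}(K),\qquad Y=\ker\pi,\qquad Y_0=Y\cap[R,F].
$$

\begin{lemma}\label{le:key}
There is $C_2$ with the following property. If $w,u\in F'$ and $P_n(w)\in uY_0$ for some $n$, then
$$
 \cl_G(\pi(w))\le d^{-n}\cl_F(u)+C_2 .
$$
\end{lemma}

\begin{proof}
Let $R_n=\pi^{-1}(K_n)$, and let $G/K$ have a nilpotent subgroup of finite index and class $c$. The group $F/R_n$ embeds in $(G/K)\wr\Sym(X^n)$, so $F/[R_n,F]$ has a nilpotent subgroup of finite index and class at most $c+1$. By Lemma~\ref{le:uniform},
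$$
 w=w_1e,\qquad \cl_F(w_1)\le f,\quad e\in[R_n,F],
$$
where $f$ depends neither on $w$ nor on $n$.

Elements of $R_n$ fix level $n$, and their sections there lie in $R$. Hence $P_n$ induces a homomorphism $R_n\to R/[R,F]$. It is invariant under conjugation by $F$, which only permutes and conjugates these sections. Therefore $P_n(e)\in[R,F]$.

Apply Lemma~\ref{le:transport} with $H=G$ and $V=\{v\}$. It gives $\pi(e)\approx_r v*k$, where $k=\pi(\tilde k)$ and $\tilde k$ is obtained from $P_n(e)$ by permuting and conjugating its $d^n$ factors. Thus $\tilde k\in[R,F]$, and
$$
 \tilde k\approx_{d^n}P_n(e)\approx_{fd^n}P_n(w_1)P_n(e)\approx_{2d^n}P_n(w).
$$
Write $P_n(w)=uy$ with $y\in Y_0$. Then $\tilde ky^{-1}$ is a lift of $k$ which lies in $[R,F]$ and has commutator length at most
$$
 N=\cl_F(u)+(f+3)d^n .
$$
By Proposition~\ref{pr:mixed}, $k=k'k''$, where $k'$ is a product of $N$ commutators in $K$, and $k''$ is a product of $C_1$ commutators $[a,x]$ with $a\in K$, $x\in G$.

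By Lemma~\ref{le:transport}, $\cl_G(v*k')\le\lceil N/d^n\rceil+r$. For each $x\in G$ there is $\hat x\in\St_G(v)$ with $\hat x|_v=x$, and then $v*[a,x]=[v*a,\hat x]$. So $\cl_G(v*k'')\le C_1$. In total,
$$
 \cl_G(\pi(w))\le f+r+\lceil N/d^n\rceil+r+C_1 ,
$$
and we can take $C_2=2f+2r+C_1+4$.
\end{proof}

The next step replaces $Y_0$ by $Y$, and so removes the free group from the statement.

\begin{proposition}\label{pr:transfer}
There is $C_3$ such that for all $g\in G'$ and all $m\ge0$,
$$
 d^{-m}\cl(P_m(g))\le\cl(g)\le d^{-m}\cl(P_m(g))+C_3 .
$$
\end{proposition}

\begin{proof}
Only the second inequality needs a proof. Put $Z=Y\cap F'$, and note that $P_n(Z)\subseteq Z$. The abelian group $B=R/[R,F]$ is finitely generated, since $F/R$ is finitely presented. Fix a norm on $B\otimes\mathbb R$. For $y\in Y$, let $\bar y$ be its class in $B$, and put
$$
 \lambda_n(y)=d^{-n}\,\overline{P_n(y)}=d^{-n}\sum_{v\in X^n}\overline{y|_v}\ \in B\otimes\mathbb R .
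$$
Each $\lambda_n$ is a homomorphism on $Y$, and $\lambda_{n+i}(y)=d^{-i}\lambda_n(P_i(y))$.

The sections of $y$ along a uniformly random ray form a Markov chain with finitely many states. Hence there is $p(y)\ge1$ such that $\lambda_n(y)$ converges along each residue class modulo $p(y)$. In particular, $\lambda(y)=\lim_j\lambda_{j!}(y)$ exists and defines a homomorphism. Since $\lambda(Z)$ is a subgroup of a finite-dimensional space, there is a constant $D$ such that every point of its linear span lies within $D$ of $\lambda(Z)$.

Now let $g$ and $m$ be given. Choose a lift $w\in F'$ of $g$, and a lift $u\in F'$ of $P_m(g)$ with $\cl_F(u)=\cl_G(P_m(g))$. Then $P_m(w)=uz_0$ with $z_0\in Z$. Take $i\ge0$ such that $p(z_0)$ divides $m+i$. The limit
$$
 \mu=\lim_j\lambda_{j!-m}(z_0)=\lim_j\lambda_{j!+i}(z_0)=d^{-i}\lambda(P_i(z_0))
$$
lies in the span of $\lambda(Z)$. Choose $z_1\in Z$ with $\|\lambda(z_1)+d^{-m}\mu\|\le D$. For a sufficiently large $n=j!$, the element
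$$
 z=P_{n-m}(z_0)\,P_n(z_1)\in Z
$$
then satisfies $\|\bar z\|\le(D+1)d^n$.

The image of $Z$ in $B$ is generated by the classes of a fixed finite subset of $Z$, and $\bar z$ has length $O(d^n)$ in these generators. Hence there is $z'\in Z$ with $\bar z'=\bar z$ and $\cl_F(z')\le D'd^n$, where $D'$ does not depend on $g$, $m$ or $n$. We have $z\in z'Y_0$. By Lemma~\ref{le:P},
$$
 P_n(wz_1)\approx_{2d^n}P_n(w)P_n(z_1)\approx_{d^n}P_{n-m}(uz_0)P_n(z_1)\approx_{2d^n}P_{n-m}(u)\,z .
$$
So $P_n(wz_1)\in u'Y_0$ for some $u'$ with $\cl_F(u')\le d^{n-m}\cl_F(u)+(D'+5)d^n$. Since $\pi(wz_1)=g$, Lemma~\ref{le:key} gives the result with $C_3=C_2+D'+5$.
\end{proof}

\subsection{Passing to the stable length}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inequality $\scl\le\cl$ holds in every group. Let $g\in G'$ and let $E$ be the finite set of its sections. For $c\in E$, let $\nu_n(c)$ be the proportion of vertices $v\in X^n$ with $g|_v=c$. The sequence $\nu_n$ has a convergent subsequence. So there are $m$ and infinitely many $n>m$ with
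\begin{equation}\label{eq:close}
 \sum_{c\in E}|\nu_n(c)-\nu_m(c)|\cdot|c|\le1 .
\end{equation}
Put $k=d^{n-m}$. By \eqref{eq:sections}, both $P_n(g)$ and $P_m(g^k)$ are products of $d^n$ elements of $E$. An element $c$ occurs $d^n\nu_n(c)$ times in the first product and $kd^m\nu_m(c)=d^n\nu_m(c)$ times in the second. By \eqref{eq:close}, the $2d^n$ factors of $P_n(g)^{-1}P_m(g^k)\in G'$ can be rearranged to give an element of length at most $d^n$. Lemmas~\ref{le:rearrange} and~\ref{le:P}(iii) yield
$$
 \cl(P_n(g))\le\cl(P_m(g^k))+(2+C_0)d^n\le d^m\cl(g^k)+(2+C_0)d^n .
$$
By Proposition~\ref{pr:transfer},
$$
 \cl(g)\le\frac{\cl(g^k)}{k}+2+C_0+C_3 .
$$
It remains to let $n$, and with it $k$, tend to infinity.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem~\ref{th:main}, the width is finite if and only if $\scl$ vanishes. Bavard's theorem gives the first statement, which covers amenable and torsion groups. If $G$ is contracting and $g\in G'$, then for large $n$ the element $P_n(g)$ is a product of $d^n$ elements of $\CN$. Hence $\cl(g)\le C_0\max_{c\in\CN}|c|+C_3$ by Proposition~\ref{pr:transfer}.
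\end{proof}

\section{A branch group of infinite commutator width}

Here we prove Theorem~\ref{th:example}. We embed an affine group in a branch group by the method of P.~Neumann \cite{Neumann}, and then average a quasimorphism over the boundary of the tree, as Gambaudo and Ghys \cite{GG} do over a surface.

The group $P=\Alt(5)*\Alt(5)$ is perfect and non-elementary hyperbolic. By \cite{EF} it has an unbounded quasimorphism $\varphi$, that is, an unbounded real function with $|\varphi(xy)-\varphi(x)-\varphi(y)|\le\Delta$ for a constant $\Delta$. Being virtually free, $P$ embeds in some $\GL(k,\Z)$. Let
$$
 H=(\Z^k\otimes\Z^3)\rtimes(P\times\SL(3,\Z)),
$$
and let $\eta:H\to P$ be the projection. The group $H$ is finitely generated and perfect.

It acts faithfully by affine maps on $\Z_2^{3k}$, which is the boundary of the tree over $X=\{0,1\}^{3k}$. The section of $u\mapsto uM+b$ at $x\in X$ is $u\mapsto uM+(xM+b-y)/2$, where $y\in X$ is the image of $x$. Thus, as in \cite{BrS}, $H$ is self-similar, each of its elements has finitely many sections, and $\eta(h|_v)=\eta(h)$.

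Let $A=\Alt(X)$ act on the first letter of words. Fix distinct letters $o,x_1,x_2$. For $(a,h)\in A\times H$, let $b(a,h)$ be the automorphism which fixes the first level and has section $b(a,h)$ at $o$, section $a$ at $x_1$, section $h$ at $x_2$, and trivial sections at the other letters. These automorphisms form a group $B\simeq A\times H$. Put $G=\gp{A,H,B}$. This is a perfect automaton group.

Let $D$ be the subgroup of all $g\in G$ with $x*g\in G$. Since $A\le G$, it does not depend on $x\in X$. If $\sigma\in A$ fixes $x_2$ and moves $o$, then
$$
 [b(1,h),\,b(1,h')^\sigma]=x_2*[h,h'] .
$$
So $H=H'\le D$, and in the same way $A\le D$. Removing from $b(a,h)$ its sections at $x_1$ and $x_2$, we get $B\le D$. Hence $D=G$, which means that $G$ is regular branch over $K=G$. As $K_n'=K_n$ has finite index, $G$ is just infinite by Lemma~\ref{le:double}.

Define $\tilde\varphi:G\to\mathbb R$ to be $\varphi\circ\eta$ on $H$ and $0$ elsewhere. Fix a non-principal ultrafilter $\omega$ and put
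$$
 \Phi(g)=\lim_{n\to\omega}d^{-n}\sum_{v\in X^n}\tilde\varphi(g|_v).
$$
The limit is finite because $g$ has finitely many sections. On each level, an element of $A\cup H\cup B$ has a section outside $H$ at no more than two vertices. So for fixed $g,g'\in G$, both factors of $(gg')|_v=g|_v\,g'|_{v^g}$ lie in $H$ for all but boundedly many $v\in X^n$. It follows that
$$
 |\Phi(gg')-\Phi(g)-\Phi(g')|\le\Delta .
$$
Hence $\Phi$ is bounded on products of $N$ commutators, for each $N$. But $\Phi=\varphi\circ\eta$ on $H$, so $\Phi$ is unbounded on $G=G'$. Theorem~\ref{th:example} is proved.

\section{Width of arbitrary words}

In this section we prove Theorem~\ref{th:verbal}. Let $T\ni1$ be a transversal of $K$ in $G$, and let $k_1,\dots,k_r$ generate $K$. Condition (ii) holds if $G$ is amenable or torsion. So it suffices to prove that (ii) implies (iii), that contraction implies (iii), and that (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii).

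\begin{lemma}\label{le:powers}
Suppose that $\scl$ vanishes on $K$. Fix $c_1,\dots,c_p\in K$, and for $\mathbf m\in\Z^p$ put $y(\mathbf m)=c_1^{m_1}\cdots c_p^{m_p}$. Then $\cl_K(y(\mathbf m))=o(|\mathbf m|)$ on the lattice of all $\mathbf m$ with $y(\mathbf m)\in K'$.
\end{lemma}

\begin{proof}
Since $y(\mathbf m+\mathbf m')\approx_{2p}y(\mathbf m)y(\mathbf m')$, it is enough to consider the positive multiples of one vector $\mathbf m$ of the lattice. For all $k,l\ge1$ we have $y(kl\mathbf m)\approx_{pl}y(k\mathbf m)^l$. As $\scl(y(k\mathbf m))=0$, this gives $\limsup_j\cl(y(j\mathbf m))/j\le p/k$ for every $k$.
\end{proof}

\begin{proposition}\label{pr:K}
If $\scl$ vanishes on $K$, or if $G$ is contracting, then $K$ has finite commutator width.
\end{proposition}

\begin{proof}
All commutator lengths in this proof are taken in $K$. Let $g\in K'$ and let $n$ be large. In $K/[K_n,K]$ the image of $K_n$ is central and of finite index. By Lemma~\ref{le:uniform},
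$$
 g=[x_1,y_1]\cdots[x_f,y_f]\,e,\qquad x_i,y_i\in K,\quad e\in[K_n,K],
$$
with $f$ independent of $g$ and $n$. Multiplying $x_i$ and $y_i$ by elements of $K_n$ does not change the commutators modulo $[K_n,K]$, so we may assume that their sections on level $n$ lie in $T$. Then the sections of $e$ on level $n$ lie in a finite set $E\subseteq K$ independent of $n$. If $G$ is contracting, then for large $n$ we can take $E$ independent of $g$ as well. The constants in $O(\cdot)$ below depend only on $E$ and the groups.

Apply Lemma~\ref{le:transport} with $H=K$. Since $K$ is normal in $G$, we have $|V|\le|T|$ and $|O_v|\ge d^n/|T|$. Also $e\approx_r\tau(e)$ and $\tau(e)\in[K_n,K]$.

For $v\in V$ put $H_v=\{x|_v\mid x\in\St_K(v)\}$, so that $K\le H_v\le G$. By \eqref{eq:conj}, the $K$-module $(K/K')^{O_v}$ is induced from the $\St_K(v)$-module $K/K'$. Its group of coinvariants is therefore $K/[K,H_v]$. Since $[K_n,K]$ vanishes in the coinvariants, we get $\tau_v(e)\in[K,H_v]$.

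The group $[K,H_v]/K'$ is generated by the classes of $[k_i,t]$ with $t\in T\cap H_v$. There are finitely many possibilities for it, and the class of $\tau_v(e)$ in $K/K'$ has length $O(d^n)$. Hence
$$
 \tau_v(e)=a_vb_v,\qquad a_v\in K',\quad b_v=\prod_{i}\prod_{t\in T\cap H_v}[k_i^{m_{it}},t],\quad m_{it}=O(d^n).
$$
As in the proof of Lemma~\ref{le:key}, each $v*[k_i^{m},t]$ is a commutator in $K$. So $\cl(v*b_v)\le r|T|$.

Let $c_1,\dots,c_p$ be all conjugates of the elements of $E\cup\{k_1,\dots,k_r\}$ by elements of $T$. We have $[k_i^m,t]=k_i^{-m}(k_i^t)^m$. Hence $a_v=\tau_v(e)b_v^{-1}$ is a product of at most $d^n+2r|T|\le2d^n$ conjugates, in $K$, of powers of the $c_j$. Therefore $a_v\approx_{2d^n}y(\mathbf m)$ with $|\mathbf m|=O(d^n)$.

It follows that for large $n$ we have $\cl(a_v)\le Ld^n$ with an integer $L$ independent of $g$. If $\scl$ vanishes, this holds by Lemma~\ref{le:powers}. If $G$ is contracting, it holds by Lemma~\ref{le:rearrange}(iii), because $E$ is independent of $g$. By Lemma~\ref{le:transport}, $\prod_vv*a_v$ is a product of $L|T|+r$ commutators. Altogether, $\cl(g)\le f+2r+r|T|^2+L|T|$.
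\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:verbal}]
(iii) $\Rightarrow$ (i). Let $w$ be a word with a nontrivial value $c$ in $G$, and let $c$ move a vertex of level $n$. By (iii) and Lemma~\ref{le:double}, every element of $K_n'$ is a product of boundedly many values of $w^{\pm1}$. The quotient $G/K_n'$ is finitely generated and virtually abelian, and every word has finite width in such a group \cite[Chapter~2]{Segal}.

(i) $\Rightarrow$ (ii). Put $q=|T|$, and let $M\le K$ be generated by the $q$-th powers in $G$. If $M=1$, then $G$ is torsion and (ii) holds. Otherwise $G/M$ is virtually abelian by Lemma~\ref{le:double}, so $K/M'$ is amenable. The word $[x^q,y^q]$ has verbal subgroup $M'$, and its values are commutators in $K$. By (i), every homogeneous quasimorphism on $K$ is bounded, and hence zero, on $M'$. It thus descends to $K/M'$ and is a homomorphism. Bavard's theorem gives~(ii).
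\end{proof}

\section{Deciding quadratic equations}

In this section we prove Theorem~\ref{th:quadratic}. Let $G$ be regular branch over $K$, and put $Q=G/K$.

\subsection{Constrained equations}
An equation is \emph{quadratic} if each of its variables occurs exactly twice. It can be brought effectively to the standard form
\begin{equation}\label{eq:standard}
 W\,c_1^{z_1}\cdots c_m^{z_m}=1,\qquad W=[x_1,y_1]\cdots[x_g,y_g]\ \text{ or }\ W=x_1^2\cdots x_g^2,
\end{equation}
with \emph{genus} $g$ and \emph{coefficients} $c_i$, see \cite{CE,LMU}. Following \cite{LMU}, we prescribe the values of the variables modulo $K$. After conjugating the coefficients we may assume that $z_i\in K$. We call an equation \eqref{eq:standard} with such constraints a \emph{problem}. Every quadratic equation is equivalent to a finite disjunction of problems. Trivial coefficients are always deleted.

\begin{lemma}[Large genus]\label{le:large}
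Suppose that $K$ has finite commutator width. There is $g_0$ such that a problem of genus at least $g_0$ is solvable in $G$ if and only if it is solvable in $G/K'$. The latter condition is decidable.
\end{lemma}

\begin{proof}
Let $l$ be the width of $K$. The word $x^2y^2z^2$ is equivalent to $[x,y]z^2$. So for large genus a change of variables makes $W$ begin with $W_N$, where $N=l+h_0(Q)$, and continue with a word in other variables. Lift a solution from $G/K'$ to $G$. After a further change of variables, given by Lemma~\ref{le:handles}, the first $l$ pairs of variables take values in $K$. The rest of the left-hand side then lies in $K'$, and we cancel it by choosing new values in $K$ for these pairs. No value has changed modulo $K$.

In $G/K'$, a problem is a linear equation over the finitely generated abelian group $K/K'$.
\end{proof}

\subsection{Splitting a problem}
We extend the splitting operation of \cite[\S4]{LMU}, allowing coefficients in a group which covers $G$. Let $\pi:F\to G$ be an epimorphism from a finitely generated group, not necessarily free, with decidable word problem. Let $\psi:F\to F\wr\Sym(X)$ be a homomorphism which lifts the inclusion $G\le G\wr\Sym(X)$; it defines sections of elements of $F$. Put
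$$
 R=\pi^{-1}(K),\qquad E_0=1,\qquad E_{n+1}=\psi^{-1}(E_n^X).
$$
Then $E_n\le\ker\pi$. A problem with coefficients in $F$ makes sense in each $F/E_n$ and in $G$, and it depends only on the $R$-conjugacy classes of its coefficients.

If $v$ lies on a cycle of $c$ of length $l$, we call $c^l|_v$ the \emph{return} of $c$ at $v$. The returns of $c$ form its orbit-signalizer in the sense of \cite{BBSZ}.

\begin{lemma}[Splitting]\label{le:split}
From a problem $\Pi$ one can compute a finite set of \emph{options}, each a finite list of problems, such that:
\begin{enumerate}
\item $\Pi$ is solvable in $G$ if and only if all members of some option are;
\item if $\Pi$ is solvable in $F/E_{n+1}$, then all members of some option are solvable in $F/E_n$;
\item the coefficients in an option are explicit conjugates of returns or their inverses, one for each coefficient of $\Pi$ and each of its cycles on $X$.
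\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact surface whose fundamental group is generated by the variables of $W$ and boundary loops $\partial_1,\dots,\partial_m$, with the relation $W\partial_1\cdots\partial_m=1$. A solution of $\Pi$ in $G$ is a homomorphism $\rho:\pi_1(\Sigma)\to G$ with prescribed reduction modulo $K$ and with $\rho(\partial_i)\in\pi(c_i)^K$.

We get one option for each consistent way of prescribing all variables modulo $K_1$. Fix one, and conjugate the coefficients so that $z_i\in K_1$. Now $\rho$ must lift a given homomorphism to $G/K_1\le Q\wr\Sym(X)$. Since $K^X\le G$, every lift to $G\wr\Sym(X)$ takes values in $G$.

The action of $\pi_1(\Sigma)$ on $X$ defines a covering $\tilde\Sigma\to\Sigma$ with fibre $X$. A lift $\rho$ amounts to assigning the element $\rho(u)|_x$ to the lift of each loop $u$ starting at $x$, multiplicatively and with prescribed values modulo $K$. In each component of $\tilde\Sigma$, choose a base point in the fibre and paths from it to the other points of the fibre in that component. The values on these paths can be chosen freely in the prescribed cosets. The remaining datum is a homomorphism from the fundamental group of each component to $G$, with prescribed reduction modulo $K$.

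Two elements $h,h'\in G\wr\Sym(X)$ which agree modulo $K^X$ are conjugate by $K^X$ if and only if their returns at one point of each cycle are conjugate by $K$. Indeed, a conjugator $a$ is determined along a cycle by $a|_{x^h}=(h|_x)^{-1}a|_x\,h'|_x$. So the conditions on $\rho(\partial_i)$ prescribe a $K$-conjugacy class for each boundary loop of $\tilde\Sigma$. It is the class of a return of $c_i^{\pm1}$, conjugated by an element known modulo $K$.

Choosing standard generators in each component, which can be done effectively, we obtain a list of problems satisfying (i) and (iii). For (ii), use the embedding $F/E_{n+1}\le(F/E_n)\wr\Sym(X)$ and restrict a solution to the components in the same way.
\end{proof}

Returns of a conjugate of $c$ are explicit conjugates of returns of $c$. Hence after $n$ splittings the coefficients correspond to cycles of the original coefficients on $X^n$. We store each of them as a return $c^l|_v$ with $v\in X^n$, or its inverse, conjugated by an element of a fixed transversal of $R$.

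\subsection{Contracting torsion groups}
In this case the argument of \cite[\S5]{LMU} applies. Take $F=G$. The coefficients have finitely many powers, so we can find $n$ for which all their returns on level $n$ lie in $\CN$. After $n$ splittings we may thus assume that all coefficients are explicit conjugates of elements of $\CN$.

Such a problem asks whether $1\in V_1\cdots V_k$, where each $V_i$ is one of the finitely many \emph{blocks}
$$
 \{[x,y]\mid x\in p,\ y\in q\},\qquad\{x^2\mid x\in p\},\qquad\{c^z\mid z\in p\}\qquad(p,q\in G/K,\ c\in\CN).
$$
A block lies in one coset of $K$ and is invariant under conjugation by $K$. Its conjugates by $G$ are blocks. If $V'\subseteq Kt$, then $VV'=V'V^t$. Order the blocks linearly and apply this rule whenever two neighbours are out of order. The sequence of blocks decreases lexicographically, so we arrive at a sorted product. It is described by its vector of multiplicities.

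Choose $N\ge1$ such that each block contains an element of order dividing $N$. The set of vectors whose sorted product contains $1$ is closed under adding $N$ to any coordinate. By Dickson's lemma, it is obtained in this way from finitely many vectors. Hence it is recursive.

\subsection{Bounded automata}
Let $G$ be generated by a bounded automaton $S$. Call an automorphism \emph{rooted} if its sections on the first level are trivial, and let $A$ be the finite group of rooted elements of $G$. An \emph{arrow} from $x$ to $y$ is a triple $(x,g,y)\in X\times G\times X$ such that $x^g=y$, $g|_x=g$, and $g|_z$ is rooted for all $z\ne x$. The arrows form a finite groupoid under $(x,g,y)(y,h,z)=(x,gh,z)$.

By \cite{Sidki}, the nontrivial cycles in the diagram of a bounded automaton are disjoint, and no directed path leads from one to another. Replace $X$ by $X^l$, where $l\ge|S|$ is divisible by the lengths of these cycles. Then each section of an element of $S$ on the first level is either rooted or the middle term of an arrow.

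Let $U$ be the group generated by the arrows, with the multiplication table of the groupoid as relations. It is a free product of finite groups and a free group. So $F=F(S)*A*U$ is virtually free, and it maps naturally onto $G$. We define $\psi$ on generators, with the permutation of $X$ taken from $G$:
\begin{itemize}
\item elements of $A$ have trivial sections;
\item an arrow $(x,g,y)$ has itself as its section at $x$, and $g|_z\in A$ as its section at $z\ne x$;
\item the sections of $s\in S$ are elements of $A$ or arrows which represent its sections in $G$.
\end{itemize}
This respects the relations of $F$. All sections on the first level lie in $A*U$. For $w\in A*U$, let $\ell(w)$ be the least number of arrows in an expression of $w$ as a product of arrows and elements of $A$. Then
\begin{equation}\label{eq:ell}
 \sum_{x\in X}\ell(w|_x)\le\ell(w).
\end{equation}

\begin{lemma}\label{le:cover}
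\begin{enumerate}
\item Every $c\in F$ has finitely many distinct returns. The number of its cycles on $X^n$ with nontrivial return is bounded independently of $n$.
\item $\ker\pi=\bigcup_nE_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ell}, the sum of $\ell(c|_v)$ over $v\in X^n$ is bounded for $n\ge1$. So $\ell$ is bounded on returns, and only finitely many elements satisfy a given bound on $\ell$. If $v$ is nonempty and $c|_{vx}\ne1$, then $\ell(c|_v)>0$. So the number of nontrivial sections on a level is bounded too.

(ii) It is enough to show that each $w\in(A*U)\cap\ker\pi$ lies in some $E_n$. If $\ell(w)=0$, then $w=1$. Let $\ell(w)=l>0$. By induction it suffices to show that $\ell(w|_{xy})<l$ for all $x,y\in X$.

Suppose that $\ell(w|_{xy})=l$, and write $w$ with $l$ arrows. When $w|_x$ is computed by \eqref{eq:sections}, every arrow must be read at its source. So $w|_x$ is the product of these $l$ arrows alone. When this product is read at $y$, every arrow is again read at its source, so consecutive arrows are composable. Thus $w|_x$ is a single arrow. Its image in $G$ is trivial, so $w|_x=1$, a contradiction.
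\end{proof}

We can now describe the algorithm. The group $G$ is contracting, so Proposition~\ref{pr:K} and Lemma~\ref{le:large} apply. We also use the theorem of Dahmani and Guirardel \cite{DG} that systems of equations with rational constraints are decidable in a finitely generated virtually free group. Cosets of $R$ are rational subsets, so solvability of a problem in $F$ is decidable.

{\em Step\/} 1. Lift the coefficients of the given problem $\Pi$ to $F$. Compute the smallest set $\mathcal P$ which contains $\Pi$ and, together with each problem of genus less than $g_0$, contains all members of its options. By Lemma~\ref{le:cover}(i), the problems in $\mathcal P$ have boundedly many coefficients, taken from a finite set. So finitely many of them have genus less than $g_0$, and $\mathcal P$ is finite.

{\em Step\/} 2. Mark the problems in $\mathcal P$ which are solvable in $F$. Also mark those which have genus at least $g_0$ and are solvable in $G/K'$.

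{\em Step\/} 3. As long as possible, mark a further problem of genus less than $g_0$ which has an option consisting of marked problems.

By Lemmas~\ref{le:large} and~\ref{le:split}(i), every marked problem is solvable in $G$. Conversely, by Lemma~\ref{le:cover}(ii), a problem in $\mathcal P$ which is solvable in $G$ is solvable in some $F/E_n$. If $n=0$ or its genus is at least $g_0$, it is marked in Step~2. Otherwise it is marked by the end of Step~3, by Lemma~\ref{le:split}(ii) and induction on $n$. Thus $\Pi$ is solvable in $G$ if and only if it is marked. Theorem~\ref{th:quadratic} is proved.

\end{document}
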